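# Stability Thresholds for Optical Bistability in Colloidal Crystals

Claude

*Autonomous unpublished manuscript*

We determine the stability of the steady states in a one dimensional model of a colloidal crystal deformed by light. The lattice is overdamped, and the optics is treated in the envelope approximation. Let $\delta$ run from $-1$ to $1$ across the stopband. We prove that in a long crystal, at fixed input below the switching threshold, the upper branch with $n$ gap solitons is stable above a sharp detuning $\delta_n$ and unstable below it. Here $\delta_1=0$, $\delta_2=1/2$, $\delta_3\simeq0.774$, and $1-\delta_n$ is of order $n^{-2}$. Among states with a bounded number of solitons there is therefore no bistability in the lower half of the stopband, and multistability occurs only in its top quarter. This is the sequence seen in experiment, which the static model fails to reproduce.

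PACS numbers: 42.65.Pc, 82.70.Dd, 42.70.Qs

## I. INTRODUCTION

A periodic dielectric reflects light within its stopband. If the light can shift that band, several steady states may coexist at one input [1], the upper ones containing gap solitons [2]. Colloidal crystals are soft enough for the shift to come from a deformation of the lattice by optical forces.

Herbert and Malcuit observed bistability in such a crystal [3]. Lidorikis, Li and Soukoulis [4] modeled it as a stack of layers joined by springs. Their numerical steady states gave the right size and frequency trend for the switching intensity, but they noted a discrepancy. The model is multistable throughout the stopband. The experiment showed no bistability at low frequency, bistability near the center, multistability only at high frequency, and instabilities at high intensity. They suggested large distortions or absorption as the cause, and did not examine stability.

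Stability has been studied in related systems. Self-pulsing of Kerr gratings is known from numerical work [5], and Pelinovsky and Scheel proved that their negative-slope branches are unstable [6]. Asbóth, Ritsch and Domokos showed that nonconservative light forces can destabilize a uniform optical lattice even when it is overdamped [7]. Gap solitons coupled to sound were found in Ref. [8]. Recently Zhang *et al.* used strain-coupled envelope equations like ours for a magnetic Bragg mirror, and found numerically an instability of its front that relies on retardation [9]. None of these works gives stability thresholds for the upper branches of a deformable crystal.

In this paper we obtain these thresholds for every branch of fixed order in a long crystal. We prove that all growing modes are given by the roots of two explicit polynomials, and we locate those roots. The observed frequency sequence then follows without absorption or anharmonicity.

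Section II describes the model and its steady states. Section III derives the growth rates. In Section IV we find the thresholds and compare with experiment. Section V contains the discussion and conclusions.

## II. ONE DIMENSIONAL MODEL AND ITS STEADY STATES

As in Ref. [4], rigid slabs in water of index $n_2$ are joined by springs, of stiffness $K$ per unit area. The optical momentum flux is constant in each homogeneous region. At an interface it jumps by $\epsilon_0|E|^2/4$ times the jump in dielectric constant. The gradient force of Ref. [4], proportional to the change of $|E|^2$ across a slab, is therefore the difference of the fluxes on its two sides (see also [7,10]).

In the $j$th water layer the flux is $(n_2/c_0)(I_j^++I_j^-)$, where $I_j^\pm$ are the forward and backward intensities and $c_0$ is the speed of light. Since $I_j^+-I_j^-$ is independent of $j$, the displacements obey

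$$\zeta\dot u_j=\sigma_j-\sigma_{j-1},\qquad \sigma_j=K(u_{j+1}-u_j)-2n_2I_j^-/c_0 .$$

We have added the viscous drag $\zeta$ of the water, and we let the light follow the lattice instantaneously. We hold the illuminated face and leave the rear face free, so that the crystal can expand as in Ref. [4].

Each slab has a small reflection amplitude $\rho$. Put $x=\rho j$ and $q=n_2\omega/c_0$. Measure displacement in units of $1/q$, time in units of $\zeta/K\rho^2$, and intensity in units of $Kc_0\rho/2n_2q$. To leading order in $\rho$, the forward and backward envelopes satisfy

$$a_x=i(\Delta a+b),\quad b_x=-i(\Delta b+a),\quad \Delta=\delta+u_x,\qquad u_t=(u_x-|b|^2)_x, \tag{1}$$

with $a(0)=\sqrt I$, $b(L)=0$ and $u(0)=u_x(L)=0$. All our theorems concern Eqs. (1). The detuning $\delta$ increases with frequency, and the stopband is $|\delta|<1$. We write

$$\delta=\cos\theta,\qquad \kappa=\sin\theta,\qquad 0<\theta<\pi .$$

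The last of Eqs. (1) is semilinear and parabolic, with a nonlinearity that is smooth from $H^1$ to $L^2$. A steady state is thus asymptotically stable if all its eigenvalues have negative real part, and unstable if one has positive real part [11].

Let $B=|b|^2$ and $U=\operatorname{Re}(a\bar b)$. The transmitted intensity $J=|a|^2-|b|^2$ is independent of $x$, and

$$B'=2\operatorname{Im}(a\bar b),\qquad U'=-\Delta B' . \tag{2}$$

In a steady state $u'=B$. Hence $U=-B(\delta+B/2)$ and

$$B'^2=4B\left\{J+B\left[1-(\delta+B/2)^2\right]\right\},\qquad B(L)=0,\qquad I=J+B(0). \tag{3}$$

This equation is of the type solved in Ref. [1]. Each $J>0$ gives one steady state, in which $B$ oscillates between zero and a simple turning point with period $P(J)$. The substitution $B=Jt$ near the lower end of the period integral gives, as $J\to0$,

$$P=\kappa^{-1}\ln(1/J)+O(1),\qquad JP'(J)\to-1/\kappa .$$

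Each hump then approaches the soliton

$$S(x)=\frac{2\kappa^2}{\cosh2\kappa x+\delta},\qquad (\ln S)''=-2S(\delta+S/2). \tag{4}$$

Over a whole hump, the errors in $B$ and $B'$ are $O(J^c)$ for some $c>0$. Within a distance $c\ln(1/J)$ of the peak, this follows from Gronwall's inequality for $B''=2J+4\kappa^2B-6\delta B^2-2B^3$. Farther out, both profiles are $O(J^c)$ by monotonicity.

Write $L=nP+\ell$ with $0\le\ell<P$, so that the crystal holds $n$ complete solitons. We call a state *rising* if $0<\ell<P/2$ and *falling* if $\ell>P/2$. The rising state with $n=0$ is the ordinary reflecting state.

At fixed $n$ and bounded input, $L\to\infty$ forces $J\to0$. Such states therefore exist only up to the switching threshold

$$I_{\rm th}=S(0)=2(1-\delta). \tag{5}$$

Fix $0<I<I_{\rm th}$, and let $s(J,I)$ be the distance from a peak to the point where $B=I-J$. This function is smooth near $J=0$, with $\partial s/\partial I<0$. The steady states solve

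$$L=(n+\tfrac12)P(J)\mp s(J,I),$$

where the upper sign belongs to rising states. Since $P'\to-\infty$, for large $L$ there is exactly one state of each kind for each $n$. Differentiation shows that $dI/dJ$ is positive for the rising state and negative for the falling one. Statics alone thus predicts multistability at every $\delta$.

## III. STABILITY OF THE STEADY STATES

Perturb $u$ by $v(x)e^{\lambda t}$ and put $\psi=v'$. Let $p=M\psi$ be the resulting change of $B$ at fixed input. Integrating $\lambda v=(\psi-p)'$ from the rear gives

$$(\lambda G+1-M)\psi=0,\qquad G\psi=\int_x^Lv . \tag{6}$$

Here $G$ is the inverse of $-\partial_x^2$ with a Neumann condition at $0$ and a Dirichlet condition at $L$. It satisfies $\langle\psi,G\psi\rangle=\|v\|^2$ and $\|G\|\le L^2$. All norms of functions are $L^2$ norms.

The operator $M$ can be found exactly. Both $(a,b)$ and $(\bar b,\bar a)$ solve the optical equations, so we write the change of the field as $\alpha(a,b)+\beta(\bar b,\bar a)$. With $w=ab$, variation of constants shows that $\alpha'$ is imaginary, $\beta'=-2iw\psi/J$ and $\beta(L)=0$. Let $\nu=2\operatorname{Re}\alpha$ be the relative change of $J$. Then

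$$p=\nu B+\frac4J\operatorname{Im}(wZ),\qquad Z(x)=\int_x^L\bar w\psi,\qquad \nu=-\frac{4}{JI}\operatorname{Im}[w(0)Z(0)]. \tag{7}$$

The last equation is the fixed-input condition $\nu J+p(0)=0$. Formulas containing $\operatorname{Im}$ are written for real $\psi$ and extended by linearity.

We first dispose of the falling states, by an analogue of the slope rule of Ref. [6]. The map $V\psi=(4/J)\operatorname{Im}(wZ)$ is a Volterra operator into $H^2$. It is therefore of trace class, with $\det(1-V)=1$. Also $M-V$ has rank one, and $\partial B/\partial\ln J=(1-V)^{-1}B$. Consequently

$$\det(1-M)=\frac JI\frac{dI}{dJ}.$$

For $\lambda\ge0$, the function $\det[1-(1+\lambda G)^{-1}M]$ is real and continuous, and it tends to $1$ at infinity. A negative slope therefore implies a positive eigenvalue.

The rising states require the full spectrum. Define polynomials in $y$ by

$$F_{m+1}=yF_m-F_{m-1}+1,\quad F_{-1}=F_0=0;\qquad Q_{m+1}=yQ_m-Q_{m-1},\quad Q_{-1}=-1,\ Q_0=1 .$$

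For $0\le\eta<1$, set $\tau=4\kappa^2\eta/(1-\eta)$ and

$$\mathcal A_n(\mu)=1-\eta+\tau+\mu\,(F_n-\eta F_{n-1})\big|_{y=2\cos2\theta+\mu}, \tag{8}$$

$$\mathcal D_n(\Lambda)=\tau+(Q_n+\eta Q_{n-1})\big|_{y=2+\Lambda}. \tag{9}$$

Both are monic of degree $n$ and positive at zero.

**Theorem 1.** *Fix $n$ and $0<|\delta|<1$. Consider rising states with $L\to\infty$, $\limsup I<I_{\rm th}$ and $e^{-2\kappa\ell}\to\eta\in[0,1)$. If $n=0$, they are stable for large $L$. If $n\ge1$, form the $2n$ numbers*

$$\frac{4\|S'\|^2\sin2\theta}{J\mu}\quad\text{with }\mathcal A_n(\mu)=0,\qquad\qquad \frac{\kappa J\Lambda}{2\delta\|S\|^2}\quad\text{with }\mathcal D_n(\Lambda)=0 . \tag{10}$$

*Every eigenvalue with $\operatorname{Re}\lambda\ge0$ equals one of these numbers up to a factor $1+o(1)$. Conversely, each of them with positive real part is an eigenvalue up to such a factor.*

A fixed input corresponds to $\eta=0$. Positive $\eta$ describes the foot of the branch, where the transmittance is of order one and $(I-J)/J\to(1-\eta)^2/4\kappa^2\eta$.

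The proof has six steps. In it, $c$ and $C$ are positive constants that may change from line to line. The symbols $\lesssim$ and $O(\cdot)$ allow a fixed power of $L$. This is harmless beside $J^c$, because $L\le C\ln(1/J)$.

**Step 1: the phase of $w$.** The zeros of $B$ are $z_j=\ell+jP$, and its peaks are $x_j=z_j-P/2$. Cell $j$ is $[z_{j-1},z_j]$ for $1\le j\le n$. Cell $0$ is $[0,z_0]$, and its peak belongs to the periodic continuation outside the crystal.

From $w'=i(b^2-a^2)$ we obtain, within a cell,

$$|w|^2=B(B+J),\qquad(\arg w)'=J\,\frac{\delta+B/2}{B+J}.$$

Put $\Phi_j=\arg w(x_j)$. By Eq. (3), $|B'|$ is comparable to $\sqrt{B(B+J)}$ when $B\le I_{\rm th}/2$. Using $B$ as the integration variable therefore gives

$$|\arg w-\Phi_j|\le CJ/(B+J)\quad\text{in cell }j. \tag{11}$$

Together with $|B'|\le2|w|$, this yields

$$w=e^{i\Phi_j}(B+Jr),\qquad |r|+|r'|\le C. \tag{12}$$

The function $f=\operatorname{Im}r$ is odd about the peak. Within a distance $c\ln(1/J)$ of it, $f$ agrees to $O(J^c)$ with the bounded function

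$$f_S(x)=S(x)\int_0^x\frac{\delta+S/2}{S}.$$

At bounded $t=x-z_j$ we have $\Delta=\delta+O(J)$, so that

$$\frac{(a,b)}{a(z_j)}\to\left(\cosh\kappa t+i\cot\theta\,\sinh\kappa t,\ -\frac i\kappa\sinh\kappa t\right).$$

Now let $t\to\mp\infty$ and use Eq. (11). This gives

$$a(z_j)^2/J=e^{i(\Phi_j-\theta)}+o(1)=e^{i(\Phi_{j+1}+\theta)}+o(1). \tag{13}$$

In particular $\Phi_j-\Phi_{j+1}\to2\theta$ modulo $2\pi$. Setting $t=-\ell$, or using Eq. (12) when $\eta=0$, we also find

$$\frac{w(0)}I=\frac{e^{i\Phi_0}-\eta e^{i\Phi_1}}{1-\eta+\tau}+o(1). \tag{14}$$

**Step 2: the large part of $M$.** By Eqs. (7) and (12), in cell $j$

$$p=BY_j+4\operatorname{Im}(re^{i\Phi_j}Z),\qquad Y_j=\nu+\frac4J\operatorname{Im}(e^{i\Phi_j}Z),\qquad Y_j'=4f\psi . \tag{15}$$

For $1\le j\le n$, let $B_j$ equal $B$ in cell $j$ and zero elsewhere. Define

$$m_j=\langle B_j,\psi\rangle,\qquad X_j=Y_j(x_j).$$

Thus $m_j$ measures the stretch of soliton $j$, and $X_j$ measures the relative change of its intensity.

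In cell $0$ we have $B\le I$, and hence $\operatorname{Im}[w(0)\bar w(x)]=O(JI)$. This cell contributes only $O(\|\psi\|)$ to $\nu$. Equations (7) and (12)–(14) then give $\nu J=O(|m|+J\|\psi\|)$ and

$$JX=4[A+o(1)]m+O(J\|\psi\|), \tag{16}$$

$$A_{ij}=\mathbf 1_{j>i}\sin2\theta(j-i)-\frac{\sin2\theta j-\eta\sin2\theta(j-1)}{1-\eta+\tau}.$$

The matrix $A$ is strictly triangular plus rank one. To find its determinant, define $t_i$ by

$$t_i=\frac{\mu}{\sin2\theta}\sum_{j=i+1}^n\sin[2\theta(j-i)]\,(1+t_j).$$

Then $t_n=t_{n+1}=0$ and $t_{i-1}-(2\cos2\theta+\mu)t_i+t_{i+1}=\mu$, so $t_i=\mu F_{n-i}$. The rank-one determinant formula gives

$$\det\left(1-\frac{\mu A}{\sin2\theta}\right)=1+\frac{t_0-\eta t_1}{1-\eta+\tau}=\frac{\mathcal A_n(\mu)}{1-\eta+\tau}. \tag{17}$$

This has degree $n$, so $A$ is invertible. Therefore

$$|m|\lesssim J(|X|+\|\psi\|). \tag{18}$$

**Step 3: the rest of $M$.** Put $M_1\psi=M\psi-\sum_jX_jB_j$. This function is continuous and vanishes at $L$. In cell $j$, Eq. (15) gives

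$$p=BY_j+4f(x)\int_x^{z_j}B\psi+O(|m|+J\|\psi\|). \tag{19}$$

On the right half of a complete cell, $M_1$ therefore acts through the kernel $4B(x_>)f(x_<)$. Here $x_>$ and $x_<$ are the larger and smaller distances from the peak. On the left half, use $\int_x^{z_j}B\psi=m_j-\int_{z_{j-1}}^xB\psi$. The same kernel results, because $f$ is odd.

In cell $0$, the condition $p(0)=-\nu J$ fixes $Y_0(0)$. Since $B\le B(0)$ there, the effect is to add $-4B(x)B(x')f(0)/B(0)$ to the kernel, with the same error as in Eq. (19). Also $|B'|\le CB(0)$ in this cell, because $\eta<1$. Differentiating Eq. (15) now shows that

$$\|M_1\psi\|+\|(M_1\psi)'\|\lesssim\|\psi\|. \tag{20}$$

Near a peak we may replace $B,f$ by $S,f_S$. Beyond a distance $c\ln(1/J)$, the kernels are $O(J^c)$. Each kernel is thus, to $O(J^c)$, a truncation of

$$T_s(x,x')=4S(x)S(x')\int_s^{\min(x,x')}\frac{\delta+S/2}{S},\qquad x,x'\ge s .$$

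For the $2n$ half cells $s=0$. For cell $0$ we have $s=P/2-\ell$, which stays away from zero because $\limsup I<I_{\rm th}$.

Put $\Psi(x)=\int_x^\infty S\psi$, so that $\langle\psi,T_s\psi\rangle=4\int_s^\infty(\delta+S/2)|\Psi|^2/S$. One integration by parts, using Eq. (4), gives

$$\langle\psi,(1-T_s)\psi\rangle=\int_s^\infty\left|\psi+\frac{2S'\Psi}{S^2}\right|^2+\frac{2|S'(s)|\,|\Psi(s)|^2}{S(s)^3}. \tag{21}$$

The integral vanishes only for $\psi\propto S'$. Since $|T_s|\le CS(x_>)$, the operator $T_s$ is Hilbert–Schmidt. After a shift of origin it is continuous in $s$, and it tends to zero as $s\to\infty$. Hence $1-T_s\ge c$ uniformly for $s$ away from zero. Likewise $1-T_0$ annihilates $S'$ and is at least $c$ on its orthogonal complement.

Let $\mathcal E$ be the span of the $2n$ restrictions of $B'$ to the half cells. Changing the direct sum of the truncated kernels by $O(J^c)$, we obtain a symmetric operator $M_0$ such that

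$$M_1\psi=M_0\psi+O(|m|+J^c\|\psi\|),\qquad(1-M_0)\mathcal E=0,\qquad 1-M_0\ge c\ \text{ on }\mathcal E^\perp. \tag{22}$$

**Step 4: large eigenvalues.** Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge J^{-1/4}$, and put $\chi=(1+\lambda G)^{-1}$. The spectral theorem gives $\|\chi\|\le1$ and $\|\chi G^{1/2}\|\le|\lambda|^{-1/2}$. By Eq. (20), $\|\chi M_1\|\lesssim|\lambda|^{-1/2}$. Equation (6) is therefore equivalent to

$$\psi=(1-\chi M_1)^{-1}\sum_jX_j\chi B_j .$$

Both $B_j$ and $B_j'$ vanish at the ends of their cell, so $B_j=-GB_j''$ and $\lambda\chi B_j=(\chi-1)B_j''$. Using this identity twice,

$$\lambda\langle B_i,\chi B_j\rangle=\langle B_i',B_j'\rangle+O(1/|\lambda|).$$

It follows that $\|\psi\|\lesssim|X|/|\lambda|$ and $\lambda m=[\|S'\|^2+o(1)]X$. With Eq. (16), the eigenvalue condition becomes

$$\det\left[J\lambda-4\|S'\|^2A+o(1)\right]=0 .$$

The error is uniform and analytic in $\lambda$. Equation (17) and Rouché's theorem give the first family in (10). For $n=0$ we simply get $\psi=0$.

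**Step 5: intermediate eigenvalues.** Let $\operatorname{Re}\lambda\ge0$, $|\lambda|\le J^{-1/4}$ and $\|\psi\|=1$. Pairing Eq. (6) with each $B_j$ gives $|X|\lesssim J^{-1/4}$. Then $|m|\lesssim J^{3/4}$ by Eq. (18). Pairing Eq. (6) with $\psi$ gives

$$\lambda\|v\|^2+\langle\psi,(1-M_0)\psi\rangle=\sum_jX_j\bar m_j+O(J^c)=O(J^c).$$

The real part shows that $\psi$ lies within $O(J^c)$ of $\mathcal E$. For $n=0$ this is impossible, which proves that case.

For $n\ge1$, choose the half cell with the largest coefficient. There $v$ equals a constant plus a multiple of $B$ of order one, up to $O(J^c)$. Hence $\|v\|\ge c$, and so $|\lambda|\le J^c$.

**Step 6: small eigenvalues.** We use a Lyapunov–Schmidt reduction, as is usual for pulse trains [12]. For any complex $\lambda$ with $|\lambda|\le J^c$ and any $\xi\in\mathbb C^n$, we seek $\psi$ and $\gamma\in\mathbb C^n$ satisfying

$$(\lambda G+1-M)\psi=\sum_j\gamma_jB_j',\qquad\langle B_j',\psi\rangle=\xi_j\|B_j'\|^2. \tag{23}$$

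Pairing with $B_j$ gives $|X|\lesssim\|\psi\|+|\gamma|$. By Eqs. (18) and (22),

$$(1-M_0)\psi=\sum_j(X_jB_j+\gamma_jB_j')+O\big(J^c(\|\psi\|+|\gamma|)\big).$$

Project this on $\mathcal E$. The product $BB'$ has opposite integrals over the two halves of a cell, while $B'^2$ has equal ones. Hence $X$ and $\gamma$ are both $O(J^c\|\psi\|)$, and $\psi$ lies within $O(J^c\|\psi\|)$ of $\mathcal E$. The smallness of $m_j$ forces the two coefficients in each cell to agree. Thus

$$\psi=\sum_j\xi_jB_j'+O(J^c|\xi|),\qquad X=O(J^c|\xi|). \tag{24}$$

In particular, the solution vanishes when $\xi=0$. Problem (23) is Fredholm of index zero, so it is uniquely solvable. It defines an analytic matrix by $\gamma=\Gamma(\lambda)\xi$, and the eigenvalues are the zeros of $\det\Gamma$.

To compute $\Gamma$, let $h$ be the first-order change of $U$ plus $(\delta+B)p$. Equation (2) gives the exact identity $h'=-B'(\psi-p)$. Integrate it over cell $j$, using Eq. (23) and $\langle B_j',G\psi\rangle=\langle B_j,v\rangle$. With $h_j=h(z_j)$,

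$$\gamma_j\|B_j'\|^2=\lambda\left[\|S\|^2\xi_j+o(|\xi|)\right]+h_{j-1}-h_j . \tag{25}$$

At $z_j$ we have $b=p=0$, so $h_j=\operatorname{Re}(a^2\bar\beta)=(2/J)\operatorname{Im}(a^2Z)$. Equation (13) and $\sin2\theta\ne0$ turn this into

$$h_j=\frac J{4\delta}\Big\{[1+o(1)]\,[Y_j(z_j)-\nu]+[1+o(1)]\,[Y_{j+1}(z_j)-\nu]\Big\} \tag{26}$$

for $j<n$, while $h_n=0$. Integration by parts and Eq. (4) give

$$4\int_0^\infty f_SS'=-2\int_0^\infty S(\delta+S/2)=-2\kappa .$$

Equations (15) and (24) therefore yield, up to $o(|\xi|)$ and for $1\le j\le n$,

$$Y_j(z_j)=-2\kappa\xi_j,\qquad Y_j(z_{j-1})=2\kappa\xi_j,\qquad\nu=Y_n(L)=-2\kappa\xi_n .$$

By Eq. (24), the contribution of cell $0$ to $\nu$ is now $o(|\xi|)$. To the same accuracy, Eqs. (7) and (14) give $Y_0(z_0)=\eta Y_1(z_0)-\tau\nu$. Define

$$\xi_0=-\eta\xi_1-\tau\xi_n,\qquad\xi_{n+1}=-\xi_n .$$

Then for all $0\le j\le n$,

$$h_j=\frac{\kappa J}{2\delta}\left[\xi_{j+1}-\xi_j+2\xi_n+o(|\xi|)\right].$$

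With $(D\xi)_j=\xi_{j+1}-2\xi_j+\xi_{j-1}$, Eq. (25) becomes

$$\|B_1'\|^2\,\Gamma(\lambda)=\lambda\|S\|^2-\frac{\kappa J}{2\delta}D+o(|\lambda|+J).$$

Solving $D\xi=\Lambda\xi$ from the rear gives $\xi_{n-m}=Q_m\xi_n$. The condition on $\xi_0$ is then $\mathcal D_n(\Lambda)=0$. Rouché's theorem gives the second family in (10) and completes the proof. ∎

## IV. OPTICAL BISTABILITY

The first family in (10) describes fast changes of the soliton intensities. The second describes slow drifts of their positions. Both reverse sign at the center of the stopband.

**Theorem 2.** *For each $n\ge1$ and $\eta\in[0,1)$ there is a threshold $\delta_n(\eta)$ with the following property. For large $L$, the states of Theorem 1 are stable if $\delta>\delta_n(\eta)$ and unstable if $\delta<\delta_n(\eta)$. Moreover,*

$$\delta_1(\eta)=0,\qquad\delta_2(\eta)=\tfrac12\sqrt{1+\eta},\qquad\delta_n(\eta)\ge\cos\frac\pi{n+1}.$$

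*The fixed-input thresholds $\delta_n=\delta_n(0)$ satisfy*

$$\delta_n^2\le1-\tfrac12\sin^2\frac\pi{2n+1}.$$

*Finally, $\delta_3=\frac12\sqrt{2+y_0}\simeq0.774$, where $y_0$ is the positive root of $y(y+1)(2y+1)=1$.*

**Proof.** The trace of $D$ is negative, so some root $\Lambda$ has negative real part. For $\delta<0$ this gives a growing mode.

Let $\delta>0$. By Theorem 1, the state is stable if $\mathcal A_n$ and $\mathcal D_n$ are both Hurwitz, meaning that all their roots have negative real part. It is unstable if either has a root with positive real part.

For $n\le2$, the coefficients of $\mathcal D_n$ are positive. Also

$$\mathcal A_1=\mu+1-\eta+\tau,\qquad\mathcal A_2=\mu^2+(4\delta^2-1-\eta)\mu+1-\eta+\tau .$$

This settles $n=1$ and $n=2$.

For $n\ge3$ we use a standard root-locus argument. Let $R(\mu)=\prod_{j=1}^n(\mu+a_j)$, where all $a_j$ are positive except that one may vanish. Both the modulus and the argument of $R(i\Omega)$ increase with $\Omega>0$. Let $g_c$ be the modulus at which the argument equals $\pi$.

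As $g$ increases from zero, the roots of $R+g$ first reach the imaginary axis at $g=g_c$. They cross it only from left to right, since $d\mu/dg=R/gR'$ and $\operatorname{Re}(R'/R)>0$ there. So $R+g$ is Hurwitz for $0<g<g_c$, and it has a root with positive real part for $g>g_c$. Increasing any $a_j$ lowers the argument and raises the modulus at each $\Omega$, and therefore raises $g_c$.

With $y=2\cos k$, the recurrences are solved by

$$Q_m=\frac{\sin(m+\frac12)k}{\sin\frac k2},\qquad F_m=\frac{\sin\frac{mk}2\,\sin\frac{(m+1)k}2}{\sin\frac k2\,\sin k}.$$

Because $\eta<1$, the combination $Q_n+\eta Q_{n-1}$ alternates in sign at $k=(2j+1)\pi/(2n+1)$, $0\le j\le n$. Thus $\mathcal D_n-\tau$ has $n$ negative roots, independent of $\delta$. If $\eta=0$, then $\mathcal D_n$ is always Hurwitz. Otherwise $\tau$ strictly decreases with $\delta$, so $\mathcal D_n$ has a single threshold.

For $\mathcal A_n$, factor

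$$H=F_n-\eta F_{n-1}=\frac{\sin\frac{nk}2}{\sin\frac k2\,\sin k}\left[\sin\frac{(n+1)k}2-\eta\sin\frac{(n-1)k}2\right].$$

The first factor has $\lfloor(n-1)/2\rfloor$ zeros in $(0,\pi)$. The bracket alternates in sign at $k=(2j+1)\pi/(n+1)$, which supplies $\lfloor n/2\rfloor$ more. All $n-1$ roots $y_j$ of $H$ are therefore real, and they are not all equal. The bracket is nonpositive at $k=2\pi/(n+1)$, so the largest root obeys $y_*\ge2\cos[2\pi/(n+1)]$.

Suppose that $\mathcal A_n$ has no root with positive real part. Its coefficients are then nonnegative, which requires $2\cos2\theta\ge y_*$. Equality would remove the linear term and force all roots onto the imaginary axis. Their sum would vanish, and all $y_j$ would be equal. Hence $2\cos2\theta>y_*$, which proves the lower bound on $\delta_n(\eta)$.

In that range the root-locus argument applies, with $g=1-\eta+\tau$ and with the nonzero $a_j$ equal to $4\delta^2-2-y_j$. As $\delta$ grows, $g_c$ strictly increases and $g$ does not. So $\mathcal A_n$ also has a single threshold, and $\delta_n(\eta)$ is the larger of the two.

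Now take $\eta=0$ and put $z=2-y=4\kappa^2-\mu$. The formula for $F_n$ gives

$$z\mathcal A_n=4\kappa^2+(z-4\kappa^2)\frac{\cos(n+\frac12)k}{\cos\frac k2}.$$

Suppose that $\sin^2[\pi/(2n+1)]\ge2\kappa^2$. At $k=2\pi j/(2n+1)$, $1\le j\le n$, we then have $z\ge8\kappa^2$, and the right side has the sign $(-1)^j$. It is positive at $\mu=0$. All $n$ roots $\mu$ are therefore negative, which proves the upper bound.

Lastly, $\mathcal A_3=1+\mu(\mu+y)(\mu+y+1)$ with $y=4\delta^2-2$. The Hurwitz conditions are $y>0$ and $y(y+1)(2y+1)>1$. ∎

We can now count the stable states. Fix $0<I<I_{\rm th}$ and any bound $N\ge3$ on the number of solitons, and let $L$ be large. All falling states are unstable, and the reflecting state is stable. Theorem 2 decides the rest:

| Detuning | Stable states with $n\le N$ | Response |
|---|---|---|
| $-1<\delta<0$ | $n=0$ | not bistable |
| $0<\delta<1/2$ | $n=0,1$ | bistable |
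| $1/2<\delta<\delta_3$ | $n=0,1,2$ | tristable |
| $\delta_3<\delta<1$ | at least $n=0,1,2,3$ | multistable |

This is the order of behaviors in the experiment, as summarized in Ref. [4]. However large $N$ is chosen, a stable upper branch must have $n+1\le\pi/\theta$. For $n\ge2$ the roots cross the imaginary axis away from zero at threshold, so the instability sets in as an oscillation. This is consistent with the observed temporal instabilities [3].

The static trends of Ref. [4] are recovered as well. The threshold (5) falls linearly with frequency. Each soliton lengthens the crystal by $q^{-1}\int S=2\theta/q$. The parameters of Ref. [4] give $\rho\simeq0.022$, $L\simeq10$, and $\delta\simeq0.7$ at 579 nm. The lengthening there is about 110 nm, inside the computed range of 80 to 200 nm.

Theorem 2 also makes a prediction that can be tested. For $1/2<\delta<1/\sqrt2$, the two-soliton branch becomes oscillatory as the input is lowered toward its resonance. This happens at $\eta=4\delta^2-1$, where the transmittance $T=J/I$ satisfies

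$$\frac{1-T}T=\frac{(1-2\delta^2)^2}{(1-\delta^2)(4\delta^2-1)} .$$

## V. DISCUSSIONS AND CONCLUSIONS

The results are proved for Eqs. (1) as $L\to\infty$ at fixed soliton number. We have no error bound at $L\simeq10$, so the comparison with experiment is qualitative. The model also omits absorption, retardation and the confining walls of a real cell.

We have not classified the borderline detunings $\delta=0$ and $\delta=\delta_n(\eta)$. Nor have we treated the short stretch of each branch between its lower fold and total transmission, where the input is exponentially small in $L$. States whose soliton number grows with $L$, including all those above $I_{\rm th}$, lie outside the theorems. We do not determine the motion that follows an instability.

In conclusion, the number of steady states of a light-deformed crystal does not determine whether it is bistable. Each upper branch has its own sharp frequency threshold. The first lies at the center of the stopband, the second lies halfway from there to the upper edge, and the later ones accumulate at that edge. Viscous relaxation of the harmonic lattice is thus enough to produce the frequency dependence that the static model left unexplained.

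## REFERENCES

[1] H. G. Winful, J. H. Marburger, and E. Garmire, Appl. Phys. Lett. **35**, 379 (1979).

[2] W. Chen and D. L. Mills, Phys. Rev. Lett. **58**, 160 (1987).

[3] C. J. Herbert and M. S. Malcuit, Opt. Lett. **18**, 1783 (1993); M. S. Malcuit and C. J. Herbert, Acta Phys. Pol. A **86**, 127 (1994).

[4] E. Lidorikis, Q. Li, and C. M. Soukoulis, Phys. Rev. E **55**, 3613 (1997).

[5] H. G. Winful and G. D. Cooperman, Appl. Phys. Lett. **40**, 298 (1982); C. M. de Sterke and J. E. Sipe, Phys. Rev. A **42**, 2858 (1990).

[6] D. E. Pelinovsky and A. Scheel, J. Nonlinear Sci. **13**, 347 (2003).

[7] J. K. Asbóth, H. Ritsch, and P. Domokos, Phys. Rev. Lett. **98**, 203008 (2007).

[8] R. S. Tasgal, Y. B. Band, and B. A. Malomed, Phys. Rev. Lett. **98**, 243902 (2007).

[9] S. Zhang, M. Wu, J. Niu, Z. Zhu, H. Xu, M. Yin, and R. Liu, arXiv:2612.15983 and arXiv:2612.16003 (2026).

[10] M. I. Antonoyiannakis and J. B. Pendry, Phys. Rev. B **60**, 2363 (1999).

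[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Theorems 5.1.1 and 5.1.3.

[12] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).
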